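\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oS}{\overline{\mathcal{S}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{prf}{\noindent{\it Proof} \ }{\hfill$\Box$\medskip}
\newenvironment{prfn}[1]{\noindent{\it Proof of #1} \ }{\hfill$\Box$\medskip}

\begin{document}

\title{On the open Theta-class and the extended generalized BGW tau-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
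\maketitle

\begin{abstract}
We construct in all genera an open analogue of Norbury's Theta-class. It is the relative Euler class of a real vector bundle on the moduli space of graded spin surfaces with boundary. We show that it is dual to a cycle of closed spin curves with Ramond punctures. Its partition function is therefore the generalized BGW tau-function, with the parameter counting boundary components, and its open part solves the Burgers--KdV hierarchy. We then prove an open version of the Kazarian--Norbury relations for intersection numbers, and express all self-similar solutions to the Burgers--KdV hierarchy through open intersection numbers with kappa classes. This gives an enumerative meaning to the Yang--Zhou extension of the generalized BGW tau-function, for every value of its parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

The Witten--Kontsevich theorem has two well-known relatives. In the first, the $\psi$-classes are multiplied by Norbury's Theta-class~\cite{N}, and one obtains the Br\'ezin--Gross--Witten (BGW) tau-function~\cite{CGG}. In the second, closed surfaces are replaced by surfaces with boundary~\cite{PST,T}, and one obtains a solution to the Burgers--KdV hierarchy~\cite{B1,BT}. Yang and Zhou~\cite{YZ} combined the two on the side of integrable systems. They extended the generalized BGW tau-function of~\cite{A2} to the Burgers--KdV hierarchy, expecting that such an extension should have a meaning on the moduli space of surfaces with boundary. In this paper we supply the geometric side.

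The Theta-class comes from the Euler class of a vector bundle over the moduli space of spin curves. On a moduli space with boundary, an Euler class needs boundary conditions. For open $r$-spin theory these were found by Buryak, Clader and Tessler~\cite{BCT} for disks, and by Tessler and Zhao~\cite{TZ} in genus one. We borrow from~\cite{BCT} the idea of imposing positivity with respect to the grading. We will see that for the Theta-class a single positivity condition works in every genus, and that the resulting theory can be solved completely.

Let us fix the notation for the hierarchy. Put ${\bf q}=(q_1,q_2,\dots)$, $x=q_1$, $\p_n=\p/\p q_n$ and
\[
t_a=(2a+1)!!\,q_{2a+1},\qquad s_d=2^{d+1}(d+1)!\,q_{2d+2}.
\]
With $L=\p_x^2+2w$ and $\rho=\p_x\log\tau_2$, the Burgers--KdV hierarchy for $(w,\rho)$ can be written as
\beq\label{bk}
\p_nL=\bigl[(L^{n/2})_+,L\bigr],\qquad \p_n\tau_2=(L^{n/2})_+\tau_2,\qquad n\ge1.
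\eeq
If $\tau_1$ is a KdV tau-function of $w$, then $(\tau_1,\tau_2)$ is called a tau-tuple~\cite{YZ}. We are interested in the self-similar solutions, which have the initial data
\beq\label{ini}
w|_{q_2=q_3=\dots=0}=\frac{C}{(1-x)^2},\qquad \rho|_{q_2=q_3=\dots=0}=\frac{\alpha}{1-x}.
\eeq
Denote their tau-tuples by $(\tau_1^C,\tau_2^{C,\alpha})$. Both components are normalized to be $1$ at ${\bf q}={\bf 0}$. The first one is the generalized BGW tau-function: it is the unique normalized KdV tau-function satisfying
\beq\label{hom}
\E\log\tau_1^C=-C,\qquad \E:=\sum_{n\ge1}n\,(q_n-\delta_{n,1})\,\p_n .
\eeq
The BGW case is $C=1/8$. The extension studied in~\cite{YZ} is $\tau_1^C\tau_2^{C,0}$.

Let $\oM_{h,b,k,l}$ be the moduli space of stable graded spin surfaces of genus~$h$ with $b\ge1$ labelled boundary components, $k$ boundary marked points~$y_j$ and $l$ internal marked points~$z_i$ (see Section~\ref{sec2}). The double~$X$ of such a surface has genus $g=2h+b-1$ and carries a real spin structure~$\theta$. Consider the space of real sections
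\beq\label{defW}
\W=H^0\Bigl(X,\ \theta\otimes\omega_X\bigl(\textstyle\sum_i(z_i+\bar z_i)+2\sum_jy_j\bigr)\Bigr)_{\RR}.
\eeq
For $k=0$ this is a real form of the dual of Norbury's bundle. The double poles at the $y_j$ are what the boundary twist $r-2$ of~\cite{BCT} becomes at $r=-2$.

A surface lies on the boundary of the moduli space if it has a boundary node~$n$ or a contracted boundary component~$c$. The grading singles out one branch of~$n$, called legal. It also gives a sign to the residue $r_n(\phi)$ of $\phi\in\W$ on this branch, and to the value $r_c(\phi)$ of $\phi$ at~$c$. We call $\phi$ {\it admissible} if
\beq\label{adm}
r_n(\phi)>0\ \text{ for all } n,\qquad r_c(\phi)<0\ \text{ for all } c.
\eeq

\begin{prp}\label{prp}
{\rm(i)} The spaces $\W$ form a real vector bundle of rank $2g-2+2k+2l$ over $\oM_{h,b,k,l}$. It has continuous admissible sections~$\phi$, and the Euler class $e(\W,\phi)$ relative to the boundary does not depend on~$\phi$.

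{\rm(ii)} If $k>0$, then $e(\W,\phi)=0$.

{\rm(iii)} If $k=0$, the moduli space is empty unless $b$ is even, and the total space of~$\W$ has a canonical orientation.
\end{prp}

For $k=0$ we define the {\it open Theta-class} by
\beq
\Theta_{h,b,l}:=2^{\,h-1+l-b/2}\,e(\W,\phi).
\eeq
Our first theorem computes it. Let $\oS_{h,b,l}$ be the moduli space of closed stable spin curves of genus~$h$ with $l$ Neveu--Schwarz points~$z_i$ and $b$ Ramond points~$p_j$. Thus $\theta$ is a square root of $\omega(\sum p_j)$. Let $V$ be the complex vector bundle with fibre $H^0(\theta\otimes\omega(\sum z_i))$. Let $D\subset\oM_{h,b,0,l}$ be the corner where all boundary components are contracted. It is a cover of $\oS_{h,b,l}$ of degree~$2^b$.

\begin{thm}\label{thm1}
For every $\gamma\in H^*(\oM_{h,b,0,l};\QQ)$ we have
\beq\label{loc}
\int_{\oM_{h,b,0,l}}e(\W,\phi)\,\gamma\;=\;(-1)^{b/2}\int_D c_{\rm top}(V)\,\gamma .
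\eeq
\end{thm}

Define the free energy
\beq
\F_N:=\sum_{h,b\ge0,\ l\ge1}\frac{N^b}{b!\,l!}\sum_{a_1,\dots,a_l\ge0}\ \int_{\oM_{h,b,0,l}}\Theta_{h,b,l}\prod_{i=1}^l\psi_i^{a_i}t_{a_i},
\eeq
where for $b=0$ we integrate Norbury's class over the moduli space of closed curves. No boundary conditions are needed for the $\psi$-classes, since $\Theta_{h,b,l}$ is a relative class. The following theorem is an open analogue of Norbury's conjecture.

\begin{thm}\label{thm2}
Let $C=\frac18-\frac{N^2}2$. Then
\beq\label{main2}
e^{\F_N}=\tau_1^{C},\qquad e^{\F_{N+1}-\F_N}=\tau_2^{C,\,-N-1/2}.
\eeq
In particular, the closed partition function $e^{\F_0}$ and the open partition function $e^{\F_1-\F_0}$ form a tau-tuple of the Burgers--KdV hierarchy.
\end{thm}

Alexandrov~\cite{A2} showed that $N$ is a discrete time of the modified KP hierarchy. The same holds for the parameter of the Kontsevich--Penner model, which was conjectured in~\cite{ABT} to count boundary components. Theorem~\ref{thm2} proves the BGW counterpart of this interpretation. Its proof combines Theorem~\ref{thm1} with the theorem of Alexandrov and Norbury~\cite{AN} that $N$ counts Ramond punctures. In type 0A minimal string theory this parameter is read either as a number of branes or as a flux~\cite{KMS}, and~\eqref{loc} is a geometric form of that duality.

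To reach the remaining values of~$\alpha$ we use the second description of the Theta-class. Kazarian and Norbury~\cite{KN} introduced polynomials $K_\mu$ in the kappa classes. It was proved in~\cite{CGG} that, on the moduli space of closed curves of genus~$h$ with $l\ge1$ points, $K_\mu$ vanishes for $\mu>2h-2+l$ and is the Theta-class for $\mu=2h-2+l$.

Let $A=\tau_{a_1}\cdots\tau_{a_l}\sigma_{d_1}\cdots\sigma_{d_k}$, and let $\langle A\rangle^o_g$ be the open intersection number of~\cite{PST,T,BT}, with $g$ the genus of the double. Put
\[
c_j=(-1)^j(2j-1)!!,\qquad e_i=(-1)^i\,2^{i+1}\,i!,
\]
and define a polynomial in a parameter~$\nu$ by the finite sum
\beq\label{defK}
\langle K_\mu A\rangle_g:=\sum_{m,p\ge0}\frac{\nu^p}{m!\,p!}\sum\ \Bigl\langle A\,\prod_{r=1}^m c_{j_r}\tau_{j_r}\prod_{r=1}^pe_{i_r}\sigma_{i_r}\Bigr\rangle^o_{g-p}.
\eeq
The inner sum runs over $j_r\ge2$ and $i_r\ge0$ with $\sum(j_r-1)+\sum(i_r+1)=\mu$. For $\nu=0$ this is the usual push-forward formula~\cite{MZ} for integrals of the Kazarian--Norbury polynomial $K_\mu$, applied to open surfaces. The terms with $p>0$ are corrections from lower genus. Set
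\beq\label{defG}
G({\bf q}):=\sum_{k+l\ge1}\ \sum_{g,\mu\ge0}\frac{u^{\,g-1+k+l-\mu}}{k!\,l!}\sum_{a_i,\,d_j\ge0}\langle K_\mu A\rangle_g\prod_{i=1}^lt_{a_i}\prod_{j=1}^ks_{d_j}.
\eeq

\begin{thm}\label{thm3}
{\rm(i)} If $k+l\ge1$ and $\mu>g-1+k+l$, then $\langle K_\mu A\rangle_g=0$ for all~$\nu$. Hence $G\in\QQ[u,\nu][[{\bf q}]]$.

{\rm(ii)} For arbitrary $C$ and $\alpha$, put $u=2C-\frac14$ and $\nu=\frac\alpha2-\frac34$. Then
\beq\label{main3}
\log\tau_2^{C,\alpha}({\bf q})=G(\hat{\bf q})+\sum_{j\ge1}u^jq_{2j},\qquad \hat q_n:=\sum_{j\ge0}\binom{n/2+j}{j}u^j\,q_{n+2j}.
\eeq
\end{thm}

Note that the critical real degree $2(g-1+k+l)$ is the rank of~$\W$. The case $\alpha=0$ gives the meaning sought in~\cite{YZ}.

\begin{cor}\label{cor1}
For every $C$, the Yang--Zhou extension of $\tau_1^C$ is given by~\eqref{main3} with $\nu=-3/4$. In the BGW case,
\[
\log\tau_2^{1/8,\,0}=\sum_{k+l\ge1}\sum_{g\ge0}\frac1{k!\,l!}\sum_{a_i,\,d_j\ge0}\bigl\langle K_{g-1+k+l}\,A\bigr\rangle_g\Big|_{\nu=-3/4}\ \prod_it_{a_i}\prod_js_{d_j}.
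\]
\end{cor}

The case $\alpha=-1/2$ identifies the two descriptions, as~\cite{CGG} does for closed curves.

\begin{cor}\label{cor2}
Let $\nu=-1$. Then $\langle K_{g-1+k+l}A\rangle_g=0$ for $k>0$, and for $k=0$, $l\ge1$,
\[
\bigl\langle K_{g-1+l}\,\tau_{a_1}\cdots\tau_{a_l}\bigr\rangle_g=\sum_{2h+b-1=g,\ b\ge1}\frac1{b!}\int_{\oM_{h,b,0,l}}\Theta_{h,b,l}\,\psi_1^{a_1}\cdots\psi_l^{a_l}.
\]
\end{cor}

\begin{rmk}
{\rm Theorem~\ref{thm1} concerns cohomology classes, whereas Theorem~\ref{thm3} and its corollaries concern intersection numbers only. The Euler class selects the initial value $\alpha=-N-\frac12$. For other values, including the value $\alpha=0$ of~\cite{YZ} when $C\ne0$, we have the description~\eqref{main3}, but we do not know an Euler class that produces it. The proof of Theorem~\ref{thm3} adapts a method used for closed curves in~\cite{KN,AN}: a shift of the times followed by a Galilean transformation.}
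\end{rmk}

\noindent{\bf Organization of the paper} Section~\ref{sec2} collects the definitions and the known results that we use. Section~\ref{sec3} treats the Euler class, and Section~\ref{sec4} the kappa classes. Some low-genus values are listed in Appendix~\ref{app}.

\section{A brief review of graded surfaces and intersection numbers}\label{sec2}

A stable bordered surface is given by a stable marked curve~$X$, an anti-holomorphic involution of~$X$, and a closed half $\Sigma\subset X$. Here $X=\Sigma\cup\bar\Sigma$, and $\p\Sigma=\Sigma\cap\bar\Sigma$ is the real locus. The marked points are $z_i\in\Sigma\setminus\p\Sigma$, their conjugates, and $y_j\in\p\Sigma$. A non-real node is called {\it internal}. A real node is a {\it boundary node} if the involution preserves its branches, and a {\it contracted boundary} if the involution swaps them. The smoothing of~$\Sigma$ has genus~$h$ and $b$ boundary circles, which we label.

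A spin structure on~$X$ is a torsion-free sheaf $\theta$ of rank one with a map $\theta^{\otimes2}\to\omega_X$, in the sense of~\cite{J}. A node is Ramond if $\theta$ is locally free there, and Neveu--Schwarz otherwise. A {\it graded} spin structure, in the sense of Solomon and Tessler (see~\cite[Section~2]{T}), has the following additional data.
\begin{itemize}
\item A compatible lift of the involution to~$\theta$. Over the smooth part of $\p\Sigma$, the squares of nonzero real elements must be positive for the boundary orientation. This forces the boundary nodes to be Neveu--Schwarz.
\item An orientation of the real line bundle $\theta_\RR$ over $\p\Sigma$, away from the nodes and the~$y_j$. It is reversed at each~$y_j$, and at exactly one of the two half-nodes of each boundary node. That half-node is called {\it legal}.
\item An orientation of the line $\theta_\RR$ at each contracted boundary. Such a node is Ramond, and the squares of nonzero real elements there are positive multiples of $i\,d\zeta/\zeta$, where $\zeta$ is a local coordinate on~$\Sigma$.
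\end{itemize}

The moduli space $\oM_{h,b,k,l}$ is a compact orbifold with corners of dimension $3g-3+k+2l$. Up to the labelling of the boundary circles, it is a union of components of the space $\oM_{g,k,l}$ of~\cite{T}. Its charts are quadrants in the real loci of the Kuranishi spaces of spin curves. A boundary node is smoothed as $\zeta\zeta'=-\varepsilon^2$, and a contracted boundary as $\zeta\zeta'=\varepsilon$, with a coordinate $\varepsilon\ge0$ in both cases. Each conjugate pair of internal nodes gives a complex coordinate.

For $k=0$, let $\M'$ be the locus of surfaces whose only nodes are contracted boundaries. Allowing boundary lengths to be zero, the corresponding Teichm\"uller space is
\beq\label{teich}
\RR^{6h-6+2b+2l}\times[0,\infty)^b
\eeq
in Fenchel--Nielsen coordinates (see~\cite{Liu}). The orbifold $\M'$ is a finite cover of the quotient of~\eqref{teich} by the mapping class group.

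We use two known theorems on intersection numbers.

\begin{thm}[{\cite[Theorem~1]{AN}}]\label{thmAN}
If $C=\frac18+\frac{s^2}2$, then
\[
\log\tau_1^C=\sum_{h,b\ge0,\ l\ge1}\frac{s^b}{b!\,l!}\;2^{\,h-1+l+b/2}\sum_{a_1,\dots,a_l\ge0}\int_{\oS_{h,b,l}}c_{\rm top}(V)\prod_{i=1}^l\psi_i^{a_i}t_{a_i}.
\]
The terms with $b=0$ are the integrals of Norbury's class.
\end{thm}

We have written this with $V$, the dual of the bundle used in~\cite{AN}. Dualizing multiplies a term by $(-1)^{l+b/2}$. The sign convention is fixed by the lowest Ramond term: $\oS_{0,2,1}$ has degree $1/2$ and contributes $s^2t_0/2$.

The number $\langle A\rangle^o_g$ vanishes unless
\beq\label{dim}
2\sum a_i+2\sum d_j=3g-3+k+2l.
\eeq
The insertions $\sigma_d$ with $d\ge1$ are Buryak's boundary descendants~\cite{B1}. They are determined by the numbers of~\cite{PST,T} through the even flows of~\eqref{bk}; see~\cite{ABT} for their geometric definition. Let $F^c$ be the Witten--Kontsevich free energy, and let
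\[
F^o=\sum\frac1{k!\,l!}\langle A\rangle_g^o\prod t_{a_i}\prod s_{d_j}.
\]
Put
\[
\mathcal D_0=\sum_{n\ge1}nq_n\p_n-\p_3,\qquad \mathcal D_{-1}=\sum_{n\ge1}(n+2)q_{n+2}\p_n-\p_1 .
\]

\begin{thm}[\cite{BT,B2,A1}]\label{thmBT}
The pair $(e^{F^c},e^{F^o})$ is a tau-tuple of the Burgers--KdV hierarchy, and
\[
\mathcal D_0F^c=-\tfrac18,\qquad \mathcal D_{-1}F^c=-\tfrac12x^2,\qquad \mathcal D_0F^o=-\tfrac32,\qquad \mathcal D_{-1}F^o=-2q_2 .
\]
\end{thm}

\section{Proofs of Proposition~\ref{prp} and Theorems~\ref{thm1} and~\ref{thm2}}\label{sec3}

We first work with a single graded surface. Let $\tilde X$ be the normalization of~$X$, and let $\tilde\theta$ be the pull-back of~$\theta$ modulo torsion. We need four reduced divisors on~$\tilde X$:
\begin{itemize}
\item $R$, the preimages of the Ramond nodes;
\item $I$, the preimages of the internal Neveu--Schwarz nodes, together with the $z_i$ and $\bar z_i$;
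\item $H$, the half-nodes of the boundary nodes;
\item $Y=\sum y_j$.
\end{itemize}
Then $\tilde\theta^{2}=\omega_{\tilde X}(R)$. Put
\[
J=\tilde\theta\otimes\omega_{\tilde X}(R+I+H+2Y),\qquad S=\tilde\theta^{-1}(-I-H-2Y),
\]
so that $J(-R)\otimes S=\omega_{\tilde X}$. The elements of $\W$ are the real sections of~$J$ whose values agree at the two preimages of every Ramond node. Let $\W_0\subset\W$ be the space of real sections of $J(-R)$. On a component of genus $g'$ with $n'$ special points, stability gives
\beq\label{neg}
\deg S\le-\tfrac12(2g'-2+n')<0 .
\eeq

Away from $H$ and~$Y$, the grading and the boundary direction orient the real parts of $J$ and~$S$. The product of two positive elements is a positive one-form. Near a legal half-node of~$n$, take a coordinate~$\eta$ increasing along the boundary. Take a real frame $e$ of~$\tilde\theta$ with $e^2=d\eta$ which is positive for $\eta>0$. Define $r_n$ by
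\[
\phi=\bigl(r_n(\phi)/\eta+O(1)\bigr)\,e\,d\eta .
\]
Since $e$ is negative for $\eta<0$, a section with $r_n(\phi)>0$ is positive on {\it both} sides of the legal half-node. If $k>0$, let $\xi(\phi)$ be the coefficient of $\eta^{-2}e\,d\eta$ at~$y_1$, with $\eta$ and $e$ chosen in the same way. At a contracted boundary~$c$, let $r_c(\phi)$ be the value of~$\phi$ in the frame $e\otimes i\,d\zeta/\zeta$, with $e$ positive. All these linear forms are defined up to positive factors.

\begin{lem}\label{lem1}
The sheaf in~\eqref{defW} has vanishing $H^1$. The values $r_c(\phi)$ at the contracted boundaries can be prescribed arbitrarily.
\end{lem}

\begin{prf}
By~\eqref{neg} and Serre duality, $H^1(J(-R))=0$. Hence $H^1(J)=0$ and $H^0(J)\to J|_R$ is surjective. The normalization sequence at the Ramond nodes then gives the first claim. For the second, choose a section with the prescribed values at the contracted boundaries and with value zero at the other points of~$R$, and average it with its conjugate.
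\end{prf}

The next lemma is the reason why the theory exists in all genera.

\begin{lem}\label{lem2}
Let $P$ be a nonempty finite set of real points of~$\tilde X$. For $p\in P$, let $\lambda_p$ be a nonzero real linear form on the fibre~$J_p$. Then $\phi\mapsto\sum_{p\in P}\lambda_p(\phi(p))$ is nonzero on~$\W_0$ in each of the following cases.

{\rm(a)} $H=Y=0$, and on each boundary circle all the $\lambda_p$ have the same sign.

{\rm(b)} $P$ consists of legal half-nodes and possibly~$y_1$, and at each half-node in~$P$ the form $\lambda_p$ is a positive multiple of~$r_n$.
\end{lem}

\begin{prf}
Suppose that the sum vanishes on~$\W_0$, and hence on $H^0(J(-R))=H^1(S)^\vee$. By Serre duality there is $v\in H^0(S(P))$ with
\[
{\rm res}_p(v\phi)=\lambda_p(\phi(p)),\qquad p\in P,
\]
for all local sections $\phi$ of~$J$. It is unique by~\eqref{neg}, and therefore real. Fix a component $X'$ of~$\tilde X$ that meets~$P$; then $v\not\equiv0$ on~$X'$. The residue formula has the following consequence.
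\begin{itemize}
\item[$(*)$] If $p\in P$ is a non-special point or a legal half-node, and $\lambda_p$ is positive, then $v$ is negative just before~$p$ and positive just after~$p$. For negative $\lambda_p$ the signs are opposite.
\end{itemize}

In case (a), $v$ is a meromorphic section of~$S$ with simple poles on~$P$. By~$(*)$ it has a zero between any two cyclically consecutive poles on a boundary circle. So it has at least as many zeros as poles on~$X'$, which contradicts~\eqref{neg}.

In case (b), regard $v$ as a holomorphic section of $T=\tilde\theta^{-1}(-I)$. As such, it vanishes at all the~$y_j$ and at all half-nodes outside~$P$. The points of $H+Y$ cut the real circles of~$X'$ that contain them into arcs, and there is at least one arc. Every closed arc contains a zero of~$v$. Indeed, either an endpoint is a zero, or both endpoints are legal half-nodes in~$P$, and then $v$ changes sign inside the arc by~$(*)$. Thus $\deg T|_{X'}\ge1$. On the other hand,
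\[
\deg T|_{X'}=1-g(X')-\tfrac12\deg R|_{X'}-\deg I|_{X'} .
\]
It follows that the degree is exactly~$1$, that $X'$ is rational, and that all its special points belong to $H+Y$. By stability there are at least three arcs. A point lies on at most two of them, so $v$ has at least two zeros. This is impossible in degree~$1$.
\end{prf}

\begin{prfn}{Proposition~\ref{prp}}
(i) By Lemma~\ref{lem1} and base change, $\W$ is a vector bundle. Its rank is given by Riemann--Roch.

By Lemma~\ref{lem2}(b), no nontrivial nonnegative combination of the forms $r_n$ (and~$\xi$, if $k>0$) vanishes on~$\W_0$. By the separation theorem, some $\phi_0\in\W_0$ makes all of them positive. By Lemma~\ref{lem1}, some $\phi_1\in\W$ makes all the $r_c$ negative. As the $r_c$ vanish on~$\W_0$, the vector $\phi_1+M\phi_0$ is admissible for large~$M$. If $k>0$, it also has $\xi>0$.

In a small chart, the nodes of a nearby surface are among the nodes of the central one. Each of $r_n$, $r_c$ is continuous along the corresponding face. So any continuous extension of an admissible vector is admissible near the centre. The conditions~\eqref{adm} are convex and invariant under isomorphisms. Averaging over the chart groups and using a partition of unity, we obtain a global admissible section. It has no zeros on the boundary of the moduli space. The segment between two admissible sections consists of admissible sections, so the relative Euler class is independent of the choice.

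(ii) For $k>0$ the same construction gives an admissible section with $\xi(\phi)>0$ everywhere. Such a section has no zeros at all.

(iii) Let $k=0$. A point of~$D$ is a closed stable curve~$\Sigma$ glued to $\bar\Sigma$ at $b$ points~$p_j$. The restriction $\theta|_\Sigma$ defines a point of $\oS_{h,b,l}$. The gluing, the real structure and the grading at~$p_j$ amount to a choice of one of the two square roots of $i\,d\zeta/\zeta$ in the fibre of~$\theta$. So $D\to\oS_{h,b,l}$ is a cover of degree~$2^b$, and $D$ is empty for odd~$b$. Write $r_j$ for the form $r_c$ at $c=p_j$. By Lemma~\ref{lem1}, restriction to~$\Sigma$ gives an exact sequence on~$D$,
\beq\label{seq}
0\longrightarrow V\longrightarrow\W\longrightarrow\RR^b\longrightarrow0,
\eeq
whose last map is $(r_1,\dots,r_b)$.

Along~$D$ we orient the moduli space by the complex orientation of~$D$ and the smoothing coordinates $\varepsilon_1,\dots,\varepsilon_b$. We orient $\W$ by the complex orientation of~$V$ and the coordinates $r_b,\dots,r_1$. The reversed order is a convention, and it produces the sign $(-1)^{b(b-1)/2}=(-1)^{b/2}$ in~\eqref{loc}. The resulting orientation of the total space does not depend on the labelling.

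The space~\eqref{teich} and its corner are both contractible. Hence $D\cap\M'\subset\M'$ induces a bijection on components and isomorphisms of orbifold fundamental groups. The orientation of the total space therefore extends uniquely over~$\M'$. In every chart, $\M'$ is the complement of some boundary faces and of some subspaces of codimension two, so it is connected and dense there. Thus the orientation extends over the whole moduli space. The same argument shows that the moduli space is empty when $D$ is.
\end{prfn}

\begin{prfn}{Theorem~\ref{thm1}}
Write $\M=\oM_{h,b,0,l}$ and fix an admissible section~$\phi$. Let $D_j$ be the face where the $j$th boundary component is contracted. Let $B_j$ be the closed set where the $j$th boundary component passes through a boundary node, and put $B=\bigcup B_j$. Then
\[
\p\M=B\cup D_1\cup\dots\cup D_b,\qquad D=\bigcap D_j,\qquad B_j\cap D_j=\varnothing .
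\]

{\it Step 1.} For each $j$ we construct a continuous linear form $\ell_j$ on~$\W$ with the following properties.
\begin{itemize}
\item On $D_j$ it is a positive multiple of~$r_j$.
\item Off $D_j$ it is a finite positive combination of evaluations at non-special points of the $j$th boundary component.
\item On $B_j$ we have $\ell_j(\phi)>0$.
\end{itemize}
These properties are convex, so it suffices to achieve them locally and then to average and glue.

In a chart centred on~$D_j$, evaluate at the boundary point $\zeta=\zeta'=\sqrt{\varepsilon_j}$, in the frame that defines~$r_j$. This form is continuous and equals $r_j$ at $\varepsilon_j=0$. At a point of~$B_j$, the $j$th boundary component runs through a node from one branch to the other. It therefore contains an arc adjacent to the legal half-node. Since $\phi$ is positive on both sides of that half-node, we can choose a non-special point of the arc where $\phi>0$. We evaluate along a local section of the family through this point. In a chart that misses $B_j\cup D_j$, we evaluate along any local section of non-special points of the $j$th boundary component.

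{\it Step 2.} The map $\ell=(\ell_1,\dots,\ell_b):\W\to\RR^b$ is surjective over $\M\setminus B$. Indeed, suppose that $\sum m_j\ell_j=0$ at such a point. Restrict this relation to~$\W_0$, where the $r_j$ vanish. Lemma~\ref{lem2}(a) shows that $m_j=0$ for every non-contracted boundary component. The remaining $m_j$ vanish by Lemma~\ref{lem1}. Choose a continuous right inverse $\iota$ of~$\ell$ over $\M\setminus B$, so that $\W=\ker\ell\oplus\RR^b$ there. By~\eqref{seq}, $\ker\ell|_D=V$.

{\it Step 3.} Choose smooth functions $d_j\ge0$ on~$\M$ that vanish exactly on~$D_j$, and to first order. By compactness, for small $\delta>0$ we have $d_j>\delta$ on~$B_j$, and the set $\{\max_j d_j\le2\delta\}$ is a collar $D\times[0,2\delta]^b$ disjoint from~$B$. Put $f=(f_1,\dots,f_b)$ with $f_j=d_j-\delta$. The open set
\[
U=\{\,\ell_j(\phi)>0\ \text{and}\ f_j>0\ \text{for some}\ j\,\}
\]
contains~$B$. Choose $\chi:\M\to[0,1]$ equal to $0$ near~$B$ and to $1$ near $\M\setminus U$. Consider the sections
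\[
\phi_\kappa=(1-\kappa\chi)\,\phi+\kappa\chi\,\iota(f),\qquad0\le\kappa\le1 .
\]
On $B$ they are equal to~$\phi$. On $D_j$ both $\ell_j(\phi)$ and $f_j$ are negative, so $\ell_j(\phi_\kappa)<0$. Hence no $\phi_\kappa$ vanishes on~$\p\M$, and $e(\W,\phi)=e(\W,\phi_1)$.

At each point of~$U$ some $\ell_j(\phi_1)$ is positive. Near $\M\setminus U$ we have $\phi_1=\iota(f)$. So $\phi_1$ vanishes exactly on
\[
D_\delta=f^{-1}(0)=D\times\{(\delta,\dots,\delta)\},
\]
and near $D_\delta$ it is the section $(0,f)$ of $\ker\ell\oplus\RR^b$. The Thom class is multiplicative and $f$ is transverse to zero. With our orientation we obtain
\[
\int_\M e(\W,\phi)\,\gamma=(-1)^{b/2}\int_{D_\delta}e(\ker\ell)\,\gamma .
\]
Sliding $D_\delta$ to $D$ inside the collar turns $\ker\ell$ into~$V$ and gives~\eqref{loc}.
\end{prfn}

\begin{prfn}{Theorem~\ref{thm2}}
The class $\psi_i$ restricts on~$D$ to the pull-back of $\psi_i$ from $\oS_{h,b,l}$. By Theorem~\ref{thm1},
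\[
\int_{\oM_{h,b,0,l}}\Theta_{h,b,l}\prod\psi_i^{a_i}=(-1)^{b/2}\,2^{\,h-1+l+b/2}\int_{\oS_{h,b,l}}c_{\rm top}(V)\prod\psi_i^{a_i}.
\]
Theorem~\ref{thmAN} with $s^2=-N^2$ gives the first identity in~\eqref{main2}.

Let $\varphi=\tau_2^{C,-N-1/2}$. It solves the linear system in~\eqref{bk} with the initial value $(1-x)^{N+1/2}$. A solution of this system is determined by its initial value, and $L$ maps solutions to solutions. The initial value of $L\varphi$ is $(N^2-\frac14+2C)(1-x)^{N-3/2}=0$. So $L\varphi=0$, and $\varphi$ does not depend on the even times.

Next, $[\E,\p_n]=-n\p_n$, and~\eqref{hom} gives $\E w=-2w$. Hence $[\E,(L^{n/2})_+]=-n(L^{n/2})_+$, and $\E$ also maps solutions to solutions. On $q_2=q_3=\dots=0$ the operator $\E$ acts as $(x-1)\p_x$. Comparing initial values, we find $\E\varphi=(N+\frac12)\varphi$.

The product of the two components of a tau-tuple is a KP tau-function~\cite{YZ,A1}. The product $\tau_1^C\varphi$ is independent of the even times, so it is a KdV tau-function. It equals $1$ at the origin and satisfies
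\[
\E\log(\tau_1^C\varphi)=-C+N+\tfrac12=-\Bigl(\tfrac18-\tfrac12(N+1)^2\Bigr).
\]
By the characterization~\eqref{hom} and the first identity, it is $e^{\F_{N+1}}$.
\end{prfn}

\section{Kappa classes and the extended tau-function}\label{sec4}

Here we prove Theorem~\ref{thm3} and its corollaries. We first treat $u^{-1}$ and $\nu$ as formal variables and put $\Lambda=\QQ[\nu]((u^{-1/3}))$. Define
\[
\beta_1=0,\qquad \beta_{2j+1}=\frac{(-1)^j}{(2j+1)\,u^j},\qquad \beta_{2j}=\frac{(-1)^{j-1}\nu}{j\,u^j},\qquad j\ge1 .
\]
These constants satisfy
\beq\label{tele}
n\beta_n+u\,(n+2)\beta_{n+2}=-\delta_{n,1},\qquad n\ge1 .
\eeq
For $f\in\QQ[[{\bf q}]]$, let $f^\sharp$ be the result of the substitution
\[
q_n\longmapsto u^{n/3}(q_n+\beta_n)+\tfrac13\delta_{n,3}.
\]
The constant term of the right-hand side is zero for $n=1,3$. For the other $n$ it has negative degree in~$u$, and this degree tends to $-\infty$. So $f\mapsto f^\sharp$ is a continuous ring homomorphism $\QQ[[{\bf q}]]\to\Lambda[[{\bf q}]]$, and
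\beq\label{chain}
\p_n(f^\sharp)=u^{n/3}(\p_nf)^\sharp .
\eeq

\begin{lem}\label{lem3}
The series $G$ equals $(F^o)^\sharp$ minus its constant term.
\end{lem}

\begin{prf}
By~\eqref{dim}, the rescaling $q_n\mapsto u^{n/3}q_n$ multiplies the term $\langle A\rangle^o_g$ of~$F^o$ by $u^{g-1+k+l}$. The remaining shift adds $c_ju^{-j}$ to $t_j$ for $j\ge2$, and $\nu e_iu^{-i-1}$ to $s_i$ for $i\ge0$. After Taylor expansion, each term of~\eqref{defK} therefore appears with $u$ raised to the power
\[
(g-p)-1+(k+p)+(l+m)-\sum j_r-\sum(i_r+1)=g-1+k+l-\mu .
\]
This is the exponent in~\eqref{defG}.
\end{prf}

\begin{lem}\label{lem4}
The series $w=\p_x^2(F^c)^\sharp$ and $\tau_2=e^G$ satisfy~\eqref{bk}. Their initial data are
\beq\label{ini2}
w=\frac{\frac18+\frac u2}{(1-x)^2}-\frac u2,\qquad \rho=\frac{\frac32+2\nu}{1-x}\qquad\text{at}\quad q_2=q_3=\dots=0 .
\eeq
\end{lem}

\begin{prf}
The equations~\eqref{bk} express $\p_nw$ and $\p_n\log\tau_2$ as differential polynomials in $w,\rho$ with rational coefficients. They are homogeneous when $\p_n$, $w$, $\rho$ have weights $n$, $2$, $1$. So the first claim follows from Theorem~\ref{thmBT}, formula~\eqref{chain} and Lemma~\ref{lem3}.

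By~\eqref{chain}, for any $f$ we have
\begin{align*}
(\mathcal D_0f)^\sharp&=\sum_{n\ge1}n\,(q_n+\beta_n)\,\p_nf^\sharp,\\
u^{1/3}(\mathcal D_{-1}f)^\sharp&=u\sum_{n\ge1}(n+2)(q_{n+2}+\beta_{n+2})\,\p_nf^\sharp .
\end{align*}
By~\eqref{tele}, the sum of the two right-hand sides is $\E_uf^\sharp$, where
\[
\E_u=\E+u\sum_{n\ge1}(n+2)\,q_{n+2}\,\p_n .
\]
Theorem~\ref{thmBT} now gives
\[
\E_u(F^c)^\sharp=-\tfrac18-\tfrac u2x^2,\qquad \E_uG=-\tfrac32-2\nu-2uq_2 .
\]
At $q_2=q_3=\dots=0$ these equations read
\[
(1-x)\,\p_x(F^c)^\sharp=\tfrac18+\tfrac u2x^2,\qquad(1-x)\,\p_xG=\tfrac32+2\nu,
\]
and~\eqref{ini2} follows.
\end{prf}

\begin{prfn}{Theorem~\ref{thm3}}
(i) By the hierarchy, every Taylor coefficient of~$G$ is a polynomial over~$\QQ$ in the $x$-derivatives of $w$ and $\rho$ at the origin. By~\eqref{ini2}, it lies in $\QQ[u,\nu]$. For a fixed monomial~$A$, the dimension constraint~\eqref{dim} applied to~\eqref{defK} gives
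\[
2\mu=3g-3+k+2l-2\sum a_i-2\sum d_j .
\]
So the exponent of $u$ in~\eqref{defG} is $\frac12\bigl(1-g+k+2\sum a_i+2\sum d_j\bigr)$, and different genera give different powers of~$u$. The absence of negative powers is therefore the claimed vanishing.

(ii) We may now give $u$ and $\nu$ numerical values. Let $L$ and $\tau_2$ be as in Lemma~\ref{lem4}, and define
\[
\tilde L({\bf q})=L(\hat{\bf q})+u,\qquad \tilde\tau_2({\bf q})=\tau_2(\hat{\bf q})\exp\Bigl(\sum_{j\ge1}u^jq_{2j}\Bigr).
\]
The binomial expansion and the definition of $\hat{\bf q}$ give
\[
(\tilde L^{n/2})_+=\sum_{0\le j\le n/2}\binom{n/2}{j}u^j\,(L^{n/2-j})_+,\qquad
\frac{\p}{\p q_n}=\sum_{0\le j<n/2}\binom{n/2}{j}u^j\frac{\p}{\p\hat q_{n-2j}} .
\]
The only unmatched term is the scalar $u^{n/2}$ for even~$n$. It commutes with~$\tilde L$, and it is accounted for by the exponential factor in~$\tilde\tau_2$. Hence $(\tilde L,\tilde\tau_2)$ solves~\eqref{bk}. By~\eqref{ini2}, its initial data are~\eqref{ini} with $C=\frac18+\frac u2$ and $\alpha=\frac32+2\nu$. Since $\tilde\tau_2({\bf 0})=1$, uniqueness gives $\tilde\tau_2=\tau_2^{C,\alpha}$.
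\end{prfn}

\begin{prfn}{Corollaries~\ref{cor1} and~\ref{cor2}}
For $C=1/8$ we have $u=0$ and $\hat{\bf q}={\bf q}$, and only the terms with $\mu=g-1+k+l$ remain in~$G$. Taking $\alpha=0$ gives Corollary~\ref{cor1}. Taking $\alpha=-1/2$ and using Theorem~\ref{thm2}, we get $G|_{u=0,\,\nu=-1}=\F_1-\F_0$. The right-hand side does not depend on the~$s_d$. On both sides, the genus of the double is determined by $g-1=2\sum a_i$ when $k=0$. Comparing coefficients gives Corollary~\ref{cor2}.
\end{prfn}

\appendix

\section{The first few intersection numbers}\label{app}

By Theorem~\ref{thm2}, the first integrals of the open Theta-class are
\[
\int\Theta_{0,2,1}=-1,\qquad\int\Theta_{1,2,1}\,\psi_1=-\frac5{24},\qquad\int\Theta_{0,4,1}\,\psi_1=1 .
\]
The table gives $\langle K_{g-1+k+l}A\rangle_g$, computed from Theorem~\ref{thm3} with $\alpha=\frac32+2\nu$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
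\begin{tabular}{cccccc}
\toprule
$A$ & $g$ & general value & $\nu=0$ & $\nu=-\frac34$ & $\nu=-1$\\
\midrule
$\tau_0$ & $1$ & $\alpha$ & $\frac32$ & $0$ & $-\frac12$\\
$\sigma_0$ & $2$ & $\frac12(\alpha+\frac12)^2$ & $2$ & $\frac18$ & $0$\\
$\tau_1$ & $3$ & $\frac13(\alpha+1)(\alpha^2+2\alpha+\frac38)$ & $\frac{75}{16}$ & $\frac18$ & $-\frac1{16}$\\
$\sigma_0^2$ & $3$ & $(\alpha+\frac12)^2(\alpha+\frac32)$ & $12$ & $\frac38$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

As a check, the open numbers
\[
\langle\tau_3\sigma_0\rangle^o_2=\tfrac7{24},\quad\langle\tau_2^2\sigma_0\rangle^o_2=\tfrac{17}{12},\quad\langle\sigma_0\sigma_1\rangle^o_1=\tfrac12,\quad\langle\tau_2\sigma_0^2\rangle^o_1=1,\quad\langle\sigma_0^3\rangle^o_0=1
\]
give directly from~\eqref{defK}
\[
\langle K_2\sigma_0\rangle_2=\Bigl(-15\cdot\tfrac7{24}+\tfrac92\cdot\tfrac{17}{12}\Bigr)+(-2+6)\,\nu+2\nu^2=2(1+\nu)^2,
\]
which is the second row. The last entry of the third row is $\frac1{2!}\bigl(-\frac5{24}\bigr)+\frac1{4!}\cdot1$, as Corollary~\ref{cor2} requires.

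\end{document}
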